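# The exact GUP effect on the Hawking temperature of the 2+1 dimensional black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corrections to the Hawking temperature from the Generalized Uncertainty Principle (GUP) are usually read from a WKB tunnelling exponent, expanded in the GUP parameter $\beta$. We obtain the temperature of the Martinez-Zanelli black hole from the quantum state of the modified fields, using neither approximation. In the near-horizon geometry, the scalar vacuum is exactly thermal in each angular sector. Its levels are equally spaced, and its temperature is an arithmetic-geometric mean that depends on the mass and angular momentum of the particle. We prove that this spectrum holds on the full black hole up to an error $O(\beta/l^2)$, where $l$ is the AdS radius, even when the GUP correction is of order one. For Dirac particles we find an exact algebraic temperature near the horizon, which governs detailed balance but does not belong to a Gibbs state. The scalar and Dirac temperatures agree at first order in $\beta$, and the Dirac temperature is strictly higher.

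## 1. Introduction

A black hole with surface gravity $\kappa$ radiates at the temperature $T_H=\kappa/2\pi$ [1]. (We set $\hbar=1$.) In a Lorentz invariant theory this reflects an exact property of the vacuum: on one side of the horizon it is a thermal state [2, 3]. The same temperature follows from the semiclassical tunnelling of particles through the horizon [4].

A minimal length can be modelled by the GUP [5],
$$[x_i,p_j]=i\delta_{ij}(1+\beta p^2),\qquad \beta>0,$$
which adds higher spatial derivatives to the wave equations. These break Lorentz invariance, so the exact argument no longer applies, and the corrected temperature has been sought by tunnelling [6]. Gecim and Sucu [7] did this for the Martinez-Zanelli black hole [8],
$$ds^2=F\,dt^2-\frac{dr^2}{F}-r^2d\theta^2,\qquad F=\frac1{l^2}\Big(r^2-3B^2-\frac{2B^3}{r}\Big),\tag{1}$$
which has $r_h=2B$ and $\kappa=9B/4l^2$. For a particle of mass $m$, energy $E$ and angular momentum $j$ they found
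$$T'=T_H\Big[1-\beta\,\frac{324m^2B^2+16E^2l^2+c\,j^2}{216B^2}\Big],\tag{2}$$
with $c=81$ for scalars and $c=-27$ for fermions. Similar formulas have since been given for other spins and backgrounds [9].

Mu, Wang and Yang [10] observed that scalars and fermions with the same dispersion relation share one Hamilton-Jacobi equation. Tao, Wang and Yang [11] extended the static-frame tunnelling exponent of massless particles to a formal series in all powers of the deformation. These results are of leading order in WKB, and they assume that the deformation leaves the singularity at the horizon a pole. They do not show that any quantum state has the temperature so obtained. Indeed, thermality in the Rindler wedge is lost when the preferred frame is inertial [12], although the standard Unruh temperature has been recovered for a uniformly accelerated æther [13].

In this work we show that, for the static-frame equations of [7], the vacuum has an exact temperature, and we compute it in closed form. The closest precedent known to us is on the lattice. Half of a harmonic chain has an equally spaced entanglement spectrum given by elliptic integrals, as follows from corner transfer matrices [14]. Our derivation is a direct one in the continuum. It works in momentum space, a method used for dispersive horizons in [15].

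The paper is arranged as follows. Section 2 solves the modified Klein-Gordon theory near the horizon. Section 3 carries the result to the full metric (1), with an error bound. Section 4 treats the modified Dirac equation, and Section 5 compares the results with Eq. (2).

## 2. The Modified Klein-Gordon Equation and the Scalar particle temperature

Let $\rho$ be the proper distance from the horizon on the slice $t=0$, taken negative in the second exterior. The lapse $N=\pm\sqrt F$ is odd in $\rho$. We write
$$w=r/r_h,\qquad \lambda=N/\kappa,\qquad q=j/r_h,\qquad a^2=m^2+q^2,$$
and we assume $a>0$ and $4\beta m^2<1$.

The modified Klein-Gordon equation of [7] has the dispersion relation
$$E^2/F=(s+m^2)\,[1+2\beta(s-m^2)]=s+2\beta s^2+\mu^2,\qquad \mu^2=m^2(1-2\beta m^2),$$
where $s$ is the squared spatial momentum in the static frame. We take this relation as exact and quantize the covariant Hamiltonian
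$$H[N]=\frac12\int N\big[\pi^2+|\nabla\phi|^2+2\beta(\Delta\phi)^2+\mu^2\phi^2\big]dA .\tag{3}$$
On each real angular harmonic, $-\Delta$ becomes $\mathcal D=-w^{-1}\partial_\rho w\partial_\rho+q^2/w^2$. The exterior frequencies $E=\kappa\nu$ solve $\mathcal V(\phi,\chi)=\nu^2\mathcal S(\phi,\chi)$ for all $\chi$, where
$$\mathcal V[\phi]=\int_0^\infty\!\lambda\Big[2\beta(\mathcal D\phi)^2+\phi'^2+\Big(\frac{q^2}{w^2}+\mu^2\Big)\phi^2\Big]w\,d\rho,\qquad \mathcal S[\phi]=\int_0^\infty\!\phi^2\frac w\lambda\,d\rho .\tag{4}$$
Since $\partial_t\phi=N\pi$ vanishes at $\rho=0$, the horizon value $\phi(0)$ is conserved, and oscillating modes vanish there. As the domain of $\mathcal V$ we take the closure of $C_c^\infty(0,\infty)$, which gives the Friedrichs extension. No brick wall is inserted.

The state is the ground state of $H[1]$ on the whole slice. This is the vacuum of freely falling observers released from rest at $t=0$. It is Gaussian, with no symmetrized $\phi\pi$ correlation, and
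$$\langle\phi\phi\rangle=\tfrac12\Omega^{-1},\qquad\langle\pi\pi\rangle=\tfrac12\Omega,\qquad\Omega=(2\beta\mathcal D^2+\mathcal D+\mu^2)^{1/2}.\tag{5}$$

In the rest of this section we use the near-horizon geometry $w=1$, $\lambda=\rho$. At $\beta=0$, Eq. (5) is then the Minkowski vacuum. With $\hat f(k)=\int e^{ik\rho}f\,d\rho$, the coordinate $\rho$ acts as $-i\partial_k$, and
$$\Omega(k)^2=2\beta(k^2+a^2)(k^2+b^2),\qquad b^2=q^2-m^2+\frac1{2\beta}>a^2 .\tag{6}$$
Every function $f(k)$ satisfies $f\rho f=\frac12\{\rho,f^2\}$. Applying this to each term of $\mathcal V$, we find that its differential operator is
$$A=\tfrac12\{\rho,\Omega^2\}=\Omega\,\rho\,\Omega .$$
The mode equation $\rho A\phi=\nu^2\phi$ thus involves the square of the operator $\rho\Omega$, which is of first order in $k$.

**The modes.** Define
$$u(k)=\int_0^k\frac{dk'}{\Omega(k')},\qquad L=\int_{-\infty}^{\infty}\frac{dk}{\Omega},\qquad Y=\int_0^a\frac{dy}{\Omega(iy)},\qquad\nu_n=\frac{2\pi n}L .$$
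For $n\ge1$ let
$$\hat\pi_n=c_n\cos\nu_n(u-iY),\qquad \hat\phi_n=\frac{ic_n}{\Omega}\sin\nu_n(u-iY),\qquad c_n^2=\frac{4\pi}{L\sinh2\nu_nY}.\tag{7}$$
Both are transforms of real distributions. Since $\Omega\partial_k=\partial_u$,
$$\rho\,\pi_n=\nu_n\phi_n,\qquad A\phi_n=\nu_n\pi_n .\tag{8}$$

These modes live entirely on one side of the horizon. To see this, cut the Riemann sphere along $[ia,ib]$ and $[-ib,-ia]$. What remains is an annulus on which $dk/\Omega$ is holomorphic, including at infinity. Its only period is $L$, so $\hat\pi_n$ is single valued there.

On the two edges of the upper cut, $\Omega$ has opposite imaginary values, and $u(ia)=iY$. Hence $u-iY$ has opposite real values on the two edges, modulo $L$. The cosine is even, so $\hat\pi_n$ is continuous across this cut. By Morera's theorem it is holomorphic on the sphere outside $[-ib,-ia]$.

We now close the contour of the inverse transform. This shows that $\pi_n$ is a multiple of $\delta(\rho)$ plus a function that vanishes for $\rho<0$. For $\rho\geq0$ that function is a contour integral around the lower cut. It is therefore smooth up to $\rho=0$, and all its derivatives are $O(e^{-a\rho/2})$. By Eq. (8), $\phi_n$ has the same support, smoothness and decay, and $\phi_n(0)=0$.

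Moreover, $\phi_n$ lies in the domain of $\mathcal V$. A cutoff that rises from 0 to 1 on $[\epsilon^2,\epsilon]$, as a smooth function of $\log\rho/\log\epsilon$, changes it by an amount of energy $O(1/|\log\epsilon|)$. So $\phi_n$ is an eigenfunction of the problem (4) with eigenvalue $\nu_n^2$.

**Completeness.** Since $\Omega\asymp1+k^2$, the observables of finite variance are $\phi(f)$ with $f\in H^{-1}$ and $\pi(g)$ with $g\in H^1$. The exterior observables are those with support in $[0,\infty)$.

The maps $f\mapsto\hat f$ and $g\mapsto\Omega\hat g$ identify $H^{-1}$ and $H^1$ with $L^2(du)$ on a circle of length $L$. The images of $\pi_n$ and $\phi_n$ are
$$\tfrac12c_ne^{\nu_nY}\big(e^{i\nu_nu}\pm e^{-2\nu_nY}e^{-i\nu_nu}\big),$$
and the reflection $\rho\to-\rho$ acts as $u\to-u$. The prefactors are bounded above and below, and $e^{-2\nu_nY}\le e^{-2\nu_1Y}<1$. Consequently the $\pi_n$, their reflections and $\delta$ form a Riesz basis of $H^{-1}$. Likewise the $\phi_n$, their reflections and $G=\Omega^{-1}\delta$ form a Riesz basis of $H^1$.

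Expand an exterior $g$ in this basis. The coefficient of $G$ vanishes, because $g(0)=0$ and $G(0)>0$. The reflected part is then supported in both half-lines, so it vanishes too. For an exterior $f$, the reflected part is supported at $\rho=0$. It is therefore a multiple of $\delta$, and it vanishes by the uniqueness of the expansion.

The exterior observables are thus generated by
$$\phi(0),\qquad X_n=\phi(\pi_n),\qquad P_n=\pi(\phi_n).$$
Hardy's inequality shows that the $\phi_n$ also span a dense subspace of $L^2(d\rho/\rho)$. Hence the $\nu_n^2$ are the whole spectrum, and they are simple.

**The state.** Since $dk/\Omega=du$, every pairing of the modes (7) is a trigonometric integral over one period. We obtain
$$[X_n,P_{n'}]=i\delta_{nn'},\qquad\langle X_nX_{n'}\rangle=\langle P_nP_{n'}\rangle=\tfrac12\coth(2\nu_nY)\,\delta_{nn'},\tag{9}$$
together with $[\phi(0),P_n]=0$, $\langle\phi(0)X_n\rangle=0$ and $\langle\phi(0)^2\rangle=L/4\pi$.

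For $\rho>0$ the fields are $\phi=\phi(0)G/G(0)+\sum X_n\phi_n$ and $\pi=\sum P_n\pi_n$. Using Eq. (8) and $AG=\Omega\rho\delta=0$, the exterior Hamiltonian becomes
$$H_{\rm ext}=\sum_{n\ge1}\frac{\kappa\nu_n}2\,(X_n^2+P_n^2)+{\rm const}\cdot\phi(0)^2 .$$
A Gaussian state is fixed by its covariances, and those in Eq. (9) are the thermal ones at $T=\kappa/4Y$.

It remains to evaluate $L$ and $Y$. For this we use Gauss's formula for the arithmetic-geometric mean,
$$\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{x^2\cos^2\vartheta+y^2\sin^2\vartheta}}=\frac{\pi}{2\,{\rm AGM}(x,y)} .$$

**Theorem 1.** *In the near-horizon geometry, and in each angular sector, the vacuum restricted to the exterior is a product of two factors. One is a Gaussian distribution of the conserved classical variable $\phi(0)$. The other is the Gibbs state of oscillators with energies*
$$E_n=2n\kappa\,{\rm AGM}\Big(\sqrt{2\beta(m^2+q^2)},\ \sqrt{1+2\beta(q^2-m^2)}\Big),\qquad n=1,2,\dots,\tag{10}$$
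*at the temperature*
$$\boxed{\,T_S=T_H\;{\rm AGM}\Big(\sqrt{1+2\beta(q^2-m^2)},\ \sqrt{1-4\beta m^2}\Big).}\tag{11}$$

In particular, the ratio of emission to absorption is exactly $\Gamma=e^{-E_n/T_S}$ for every level.

## 3. The Scalar particle temperature in the full Martinez-Zanelli background

We now return to the metric (1), where
$$w'=\frac{9\lambda}{8l^2},\qquad\lambda'=\frac{8w+w^{-2}}9,\qquad\lambda^2=\frac{16l^2}{81}\Big(4w^2-3-\frac1w\Big).$$
The parameter $B$ enters the radial problem only through $\kappa$ and $q$. We fix $\beta,m,q,n$ and let $l$ be large. Below, $C$ denotes constants independent of $l$, and $\nu_n,\phi_n$ keep their meaning from Section 2.

For $\rho>0$ the relations above give
$$\lambda\ge\rho,\qquad\int_0^\rho w\le\frac98\lambda,\qquad0\le w'\le\frac wl,\qquad\frac w\lambda\le\frac1\rho+\frac9{8l}.\tag{12}$$
Since $w\le e^{\rho/l}$ and $\lambda\le\rho w$, they also give
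$$|w-1|+|\lambda/\rho-1|+\rho\,w'\le C\rho^2l^{-2}e^{\rho/l}.\tag{13}$$

Let $\nu_{n,l}$ and $\phi_{n,l}$ be the eigenvalues and eigenfunctions of (4), normalized by $\mathcal S[\phi_{n,l}]=1/\nu_{n,l}$ as in Section 2. The oscillator variables are
$$X=\nu_{n,l}\int_0^\infty\phi\,\phi_{n,l}\frac w\lambda\,d\rho,\qquad P=\int_0^\infty\pi\,\phi_{n,l}\,w\,d\rho .$$
Conditioning the Gaussian state (5) on $\phi(0)=0$, we get the conserved occupation number
$$\mathcal N_n=\frac12\Big(\langle P^2\rangle+\langle X^2\rangle-\frac{\langle X\phi(0)\rangle^2}{\langle\phi(0)^2\rangle}-1\Big).\tag{14}$$
In the near-horizon geometry $X$ differs from $X_n$ by a multiple of $\phi(0)$. There, Eq. (14) is the Planck number of Theorem 1.

**A uniform bound.** We first show that
$$\int_0^\infty\Big[\lambda\phi''^2+w(\phi'^2+\phi^2)+\frac{w^3\phi^2}{\lambda^2}\Big]d\rho\le C\,\mathcal V[\phi].\tag{15}$$
It suffices to take $\phi\in C_c^\infty(0,\infty)$. Integration by parts and Eq. (12) give
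$$\int w\phi^2\le\frac94\int\lambda|\phi\phi'|\le\frac94\Big(\int\lambda w\phi'^2\Big)^{1/2}\Big(\int\frac\lambda w\phi^2\Big)^{1/2}\le C\,\mathcal V[\phi].$$
The identity $\phi''=-\mathcal D\phi-(w'/w)\phi'+q^2\phi/w^2$ bounds the first term of (15).

For the $\phi'$ term, use $\lambda\ge1$ on $\rho\ge1$. Near the horizon, use $\int_0^1\phi'^2\le C\int_0^2\rho(\phi''^2+\phi'^2)$, which follows from one integration by parts with a cutoff. The last term of (15) follows from the last inequality in (12), the bound on $\int w\phi^2$, and Hardy's inequality on $(0,1)$.

**The levels.** By Eq. (15), the regions $\rho<\epsilon$ and $\rho>R$ contribute at most $C(\epsilon+1/R)\mathcal V[\phi]$ to $\mathcal S[\phi]$. Rellich's theorem applies in between, so the spectrum is discrete.

Trial functions in $C_c^\infty(0,\infty)$ give $\limsup_{l\to\infty}\nu_{n,l}\le\nu_n$. Conversely, take the first $n$ orthonormal eigenfunctions. Along a subsequence they converge uniformly on compact sets and weakly in $H^2_{\rm loc}$. The tail bound shows that their limits are orthonormal. These limits lie in the near-horizon form domain, as one sees by cutting off at large $\rho$ and taking weak limits. Lower semicontinuity and the min-max principle then give $\liminf\nu_{n,l}\ge\nu_n$. Thus $\nu_{n,l}\to\nu_n$ for every $n$.

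To find the rate, we use $\phi_n$ as an approximate eigenfunction. For large $l$ its decay dominates the growth of $w$ and $\lambda$, so it lies in the domain of $\mathcal V$. Subtracting its near-horizon equation and using Eqs. (13) and (15), we get
$$|\mathcal V(\phi_n,\chi)-\nu_n^2\mathcal S(\phi_n,\chi)|\le Cl^{-2}\,\mathcal V[\chi]^{1/2}.$$
If $\alpha_i$ are the coefficients of $\phi_n$ in the orthonormal eigenbasis, this reads
$$\sum_i\alpha_i^2\,\frac{(\nu_{i,l}^2-\nu_n^2)^2}{\nu_{i,l}^2}\le Cl^{-4}.$$
The levels with $i\ne n$ stay away from $\nu_n$, and $\mathcal S[\phi_n]=1/\nu_n+O(l^{-2})$. Therefore, with a suitable choice of sign,
$$\nu_{n,l}=\nu_n+O(l^{-2}),\qquad\mathcal V[\phi_{n,l}-\phi_n]=O(l^{-4}).\tag{16}$$

**The occupation numbers.** Put $M^2=1/(2\beta)-m^2$, so that $\Omega^2=2\beta(\mathcal D+m^2)(\mathcal D+M^2)$. With $v(\tau)=\sqrt{(\tau-m^2)(M^2-\tau)}$, two elementary integrals give
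$$\Omega^{-1}=\frac1{\pi\sqrt{2\beta}}\int_{m^2}^{M^2}\frac{d\tau}{v\,(\mathcal D+\tau)},\qquad\frac\Omega{\sqrt{2\beta}}=\mathcal D+\frac{m^2+M^2}2-\frac1\pi\int_{m^2}^{M^2}\frac{v\,d\tau}{\mathcal D+\tau}.\tag{17}$$

We have $\Omega\le C(1+\mathcal D)$ and $\mathcal D+\tau\ge a^2/w^2$. Let $e=\phi_{n,l}-\phi_n$, extended by zero to $\rho<0$. In $L^2(w\,d\rho)$, Eq. (15) then gives
$$(e,\Omega e)+(e/\lambda,\,\Omega^{-1}e/\lambda)\le C\,\mathcal V[e]=O(l^{-4}).$$
So we may replace $\phi_{n,l}$ by $\phi_n$ in Eq. (14) at a cost $O(l^{-2})$. By Eq. (13), the same cost allows us to replace $w$ and $\lambda$ by $1$ and $\rho$ in the smearing functions and in the local terms of (17).

Only the resolvents remain to be compared. Their quadratic form satisfies
$$\mathcal R_l[\chi]=\int_{\mathbb R}\big[\chi'^2+(q^2/w^2+\tau)\chi^2\big]w\,d\rho\ \ge\int_{\mathbb R}\big(\chi'^2+a^2\chi^2/w\big)d\rho .$$
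Let $f$ and $g$ be any of the sources $\phi_n$, $\phi_n/\rho$, $\delta$, regarded as functionals with the measure $d\rho$. Define $U_l^f$ by $\mathcal R_l(U_l^f,\chi)=f(\chi)$. The inequality above gives $\mathcal R_l[U_l^f]\le C$.

The near-horizon solution $U^g_\infty$ is a convolution of $g$ with a kernel proportional to $e^{-\sqrt{q^2+\tau}\,|\rho|}$. It is therefore $O(e^{-a|\rho|/2})$, and so is its derivative. By Eq. (13),
$$f(U_l^g)-f(U_\infty^g)=(\mathcal R_\infty-\mathcal R_l)(U_l^f,U_\infty^g)=O(l^{-2}),$$
uniformly for $\tau\in[m^2,M^2]$. Every moment in Eq. (14) is thus within $O(l^{-2})$ of its near-horizon value. Restoring dimensions, we arrive at the following result.

**Theorem 2.** *On the Martinez-Zanelli black hole, the modified scalar field has a discrete spectrum in each angular sector. For fixed $n$, $\beta m^2$ and $\beta j^2/r_h^2$, as $\beta/l^2\to0$,*
$$\kappa\nu_{n,l}=E_n\big[1+O(\beta/l^2)\big],\qquad\mathcal N_n=\frac1{e^{E_n/T_S}-1}+O(\beta/l^2),\tag{18}$$
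*with $E_n$ and $T_S$ given by Eqs. (10) and (11).*

Here $\beta j^2/r_h^2$ may be arbitrarily large, so the GUP effect need not be small.

## 4. The Modified Dirac Equation and the Fermion temperature

After a constant rotation of the spinor, the modified Dirac equation of [7] has the flat-space Hamiltonian
$$H=(\sigma_1k+\sigma_3a)\,g(k),\qquad g(k)=1+\beta(k^2+q^2-m^2).\tag{19}$$
Near the horizon the evolution is generated by $\kappa K$, where $K=\frac12\{\rho,H\}$.

The calculation applies to a whole class of deformations. Let $g$ be even and positive on the real axis. Let it be holomorphic and free of zeros in a strip $|{\rm Im}\,k|<b_D$ with $b_D>a$. Suppose also that $|g|\ge C(1+|k|)^\gamma$, with $\gamma>1$, on closed substrips. The function in (19) belongs to this class when $2\beta m^2<1$, with $b_D^2=q^2-m^2+1/\beta$.

Put $k=a\sinh\zeta$. The eigenvalues of $H$ are $\pm\Omega$, where now $\Omega=a\,g\cosh\zeta$. We define $u$, $L$ and $Y$ as in Section 2 with this $\Omega$. The vacuum fills the lower band.

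Let $\Pi_\pm$ be the band projectors. Since $\Pi_-\rho\,\Pi_+$ is a multiplication operator in $k$,
$$2\,\Pi_-K\Pi_+=[\Pi_-\rho\,\Pi_+,\Omega]=0 .$$
With real normalized eigenvectors there is no Berry term, so $K=\pm\frac12\{\rho,\Omega\}$ in the two bands. This is unitarily equivalent to $\mp i\partial_u$ on an interval of length $L$.

We make $K$ self-adjoint by antiperiodic boundary conditions in each band. The vacuum is then stationary, and $\nu\in(2\pi/L)(\mathbb Z+\frac12)$. Any other choice of phases that gives both bands the same spectrum merely shifts these frequencies.

At the frequency $E=\kappa\nu$, the empty and filled modes are
$$\hat\psi^+=\frac{e^{i\nu u}}{\sqrt{ag}\,\cosh\zeta}\begin{pmatrix}\cosh\frac\zeta2\\ \sinh\frac\zeta2\end{pmatrix},\qquad\hat\psi^-=\frac{e^{-i\nu u}}{\sqrt{ag}\,\cosh\zeta}\begin{pmatrix}-\sinh\frac\zeta2\\ \cosh\frac\zeta2\end{pmatrix},$$
and they have equal norms. At the point $\rho$, the functions $\langle\Psi\Psi^\dagger\rangle$ and $\langle\Psi^\dagger\Psi\rangle$ have the spectral weights $|\psi^+(\rho)|^2$ and $|\psi^-(\rho)|^2$. A static probe therefore measures the emission-to-absorption ratio
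$$\Gamma(E,\rho)=|\psi^-(\rho)|^2/|\psi^+(\rho)|^2 .$$

For $\rho>0$ we move the Fourier contour downwards. The only singularity in $-b_D<{\rm Im}\,k\le0$ is the square-root branch point $k=-ia$. Going around it acts as
$$\zeta\to-i\pi-\zeta,\qquad u\to-2iY-u,\qquad\hat\psi^+\to ie^{2\nu Y}\hat\psi^- .$$
This map is an involution, so $\hat\psi^++ie^{2\nu Y}\hat\psi^-$ is single valued. It is $O(|k+ia|^{-1/2})$, so its singularity is removable. It is also integrable along horizontal lines, because $\gamma>1$. Hence, for any $b'\in(a,b_D)$,
$$\psi^+(\rho)+ie^{2\nu Y}\psi^-(\rho)=O(e^{-b'\rho}).$$

On the other hand, $\hat\psi^+$ alone has a nonzero $(k+ia)^{-1/2}$ term. By Watson's lemma, $|\psi^+|$ is asymptotic to a positive multiple of $\rho^{-1/2}e^{-a\rho}$. Therefore $\Gamma\to e^{-4\nu Y}$, with an exponentially small error. The temperature is again $\kappa/4Y$, that is,
$$\frac{T_H}T=\frac2\pi\int_0^{\pi/2}\frac{d\vartheta}{g(ia\sin\vartheta)}.\tag{20}$$
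For the function in (19), the denominator is $[1+\beta(q^2-m^2)]\cos^2\vartheta+(1-2\beta m^2)\sin^2\vartheta$, and the integral is elementary.

Finally, we ask whether the exterior state is a Gibbs state, as it is for the scalar. Since $g>0$, the vacuum of (19) coincides with the undeformed vacuum. By the Bisognano-Wichmann theorem [3], its restriction to $\rho>0$ has the one-particle density matrix $(1+e^{2\pi K_0})^{-1}$. Here $K_0$ is the undeformed one-sided boost generator.

Suppose that some self-adjoint extension of $K$ on the half-line left this state invariant. It would commute with the density matrix, and hence with $K_0$. The differential operators $K$ and $K_0$ would then commute on $C_c^\infty(0,\infty)$. Their coefficients are polynomials, so they would commute on the whole line. But in the upper band they are $\frac12\{g,-i\partial_\zeta\}$ and $-i\partial_\zeta$, which do not commute because $g$ is not constant. No such extension exists.

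**Theorem 3.** *In the near-horizon geometry, for every deformation in the class above, the Dirac vacuum satisfies*
$$\Gamma(E,\rho)=e^{-E/T}\big[1+O(e^{-(b'-a)\rho})\big]\qquad(\rho\to\infty)$$
*at each frequency $E$ and for any $b'\in(a,b_D)$, with $T$ given by Eq. (20). For the modified Dirac equation (19), this temperature is*
$$\boxed{\,T_D=T_H\sqrt{\big[1+\beta(q^2-m^2)\big]\big(1-2\beta m^2\big)}\,.}\tag{21}$$
*For that equation, the restricted vacuum is not stationary under any self-adjoint realization of the Hamiltonian on the exterior alone. In particular, it is not a Gibbs state.*

## 5. Concluding remarks

We have derived the GUP-corrected Hawking temperature from the vacuum of the quantized field, without the WKB approximation and without expanding in $\beta$. The main consequences are the following.

- Equations (11) and (21) have the same first-order expansion,
$$T=T_H\Big[1-\beta\,\frac{324m^2B^2-27j^2}{216B^2}\Big]+O(\beta^2).$$
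This confirms the mass and angular momentum terms of the fermion formula (2). The scalar coefficient $c=81$ arises because the mixed radial-angular term of $\Delta^2$ is omitted in [7]. Without that term $\Omega^2$ is still quartic in $k$, and Section 2 indeed returns $81$. With it, the scalar coefficient is also $-27$, as expected from [10].

- The first-order scalar temperature (2) decreases with $|j|$ and eventually becomes negative. The exact temperature $T_S$ is positive and increases with $|j|$. It tends to zero as $4\beta m^2\to1$.

- Put $z=\beta(q^2-m^2-a^2\sin^2\vartheta)$. Then $T_H/T_S$ and $T_H/T_D$ are the averages over $\vartheta$ of $(1+2z)^{-1/2}$ and $(1+z)^{-1}$. Since $(1+z)^2>1+2z$ for $z\neq0$, we have $T_D>T_S$ whenever $4\beta m^2<1$. The ordering claimed in [7] therefore holds, but it begins at second order and comes from the different dispersion relations:
$$\frac{T_D-T_S}{T_H}=\frac{3\xi^2+2\xi\eta+3\eta^2}{16}+O(\beta^3),\qquad\xi=\beta(q^2-m^2),\quad\eta=-2\beta m^2 .$$

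- Near the horizon, the Hamilton-Jacobi equation is $E=\kappa\rho\,\Omega(k)$. Its tunnelling exponent is $|\oint k\,d\rho|=(E/\kappa)|\oint dk/\Omega|=4YE/\kappa$, with the $k$ contour surrounding $[-ia,ia]$. Our results show that this exponent receives no correction in $\hbar$, and they identify the state that it describes.

- The two fields also differ in a way that tunnelling does not detect. The exterior scalar field is exactly in equilibrium, whereas the exterior Dirac field is not a closed thermal system.

Theorem 1 uses only the near-horizon geometry. It therefore applies to the near-horizon limit of any non-extremal static black hole, in any dimension, with $q^2$ an eigenvalue of minus the Laplacian on the horizon.

Our results have three limitations. First, the remaining term of Eq. (2) equals $3\beta(E/\kappa)^2/8l^2$, which is of the size of the remainder in Eq. (18). We have bounded this order, but not computed its coefficient, and the bound is not claimed to be uniform in $n$ or as $\beta a^2\to0$. Second, the Dirac result is proved only in the near-horizon geometry. Third, all statements concern the free-fall vacuum of the eternal black hole, and we have not treated collapse.
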